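# Abbreviations Preserve Normalization in Every Pure Type System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda S$ be any pure type system, and let $\lambda\delta S$ be its extension with the abbreviations, type annotations and reduction schemes of Guidi's calculus $\lambda\delta$. We prove that $\lambda\delta S$ is strongly normalizing whenever $\lambda S$ is weakly normalizing. This solves the problem of Severi and Poll on definitions and proves Barthe's K-conjecture, with no restriction on sorts, axioms or rules. We also obtain a big-tree theorem for every normalizing pure type system. The proof hides definitions in the domain annotations of an auxiliary pure type system, where they cannot affect weak normalization. It then applies the recent proof of the Barendregt–Geuvers–Klop conjecture to that system.

## 1. Introduction

The aim of this paper is to show that local definitions never cost a pure type system its normalization.

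Section 1.1 recalls the problem, Section 1.2 explains the solution, and Section 1.3 states the results we import. The calculus is defined in Section 2. The normalization theorem is Theorem 6 in Section 3. Section 4 extends reduction with steps from a term to its type and proves termination again. Section 5 lists what remains open.

### 1.1 Background and Motivations

The calculus $\lambda\delta$ [Gui09] has an abbreviation $\delta x{=}V.M$ among its terms, and its $\beta$-contraction produces an abbreviation instead of performing a substitution. It is strongly normalizing, but it has no product. Guidi singles out the addition of $\Pi$ as a difficult open issue. We ask which disciplines of products can coexist with the abbreviation mechanism of $\lambda\delta$. The answer is that all normalizing ones can.

An abbreviation cannot in general be read as a redex $(\lambda x{:}A.M)V$. The typing of $M$ may use the value of $x$, and the system may lack the product that the abstraction needs.

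Unfolding all abbreviations proves weak normalization, but it discards the unreferenced ones. The body of such an abbreviation can be instantiated by an outer $\beta$-step and then reduce to a term with further unreferenced abbreviations. Strong normalization requires this process to stop.

The question has appeared in three forms.

- **Definitions.** Severi and Poll [SP94] added definitions to pure type systems. They proved strong normalization when $S$ has a strongly normalizing *completion*, that is, a larger specification with enough axioms and products to turn definitions into redexes. This covers the Calculus of Constructions. They left open whether definitions preserve strong normalization in general.

- **The K-rules.** Barthe [Bar95] considered a construction $K(M,N)$ that has the type of $M$ and reduces to $M$, where $N$ is any typable term. He showed that the normalization problems for this construction, for definitions, for subset types and for quotient types are equivalent. The assertion that $K$ always preserves strong normalization is known as the K-conjecture.

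- **Big trees.** De Vrijer [Vri75] proved, for an Automath-related calculus, that reduction stays terminating when combined with the passage to subterms and to types. Guidi [Gui19] proved such a theorem for a successor of $\lambda\delta$. Related induction principles hold for the $\lambda$-cube [DHW93] and for a larger class of pure type systems [BHS01].

To our knowledge, the first two problems were still open for arbitrary specifications, and the third was settled only under additional hypotheses.

The Barendregt–Geuvers–Klop conjecture, that weakly normalizing pure type systems are strongly normalizing, has now been proved [OAI26]. That theorem does not apply directly to these extensions, which are not pure type systems.

### 1.2 Outline

**The obstacle.** We look for a pure type system $S^+$ that simulates $K(M,N)$ and inherits *weak* normalization from $S$.

The obvious attempt is to add the products that type $(\lambda w{:}B.M)N$. But any product that can be formed can also be assumed, so we get terms $gN$ with $g$ a variable. Here $N$ cannot be discarded, and a proof of weak normalization meets the original difficulty again.

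**The encoding.** We add a new sort $o$ and encode $K(M,N)$ as
$$\bigl(\lambda v{:}((\lambda w{:}B.O)\,N).\,M\bigr)\,u,\qquad\text{where } O:o \text{ and } u:O .$$

The new rules allow old terms inside *types* of sort $o$, and allow *inhabitants* of these types inside old terms. Such inhabitants can only be variables. A type of sort $o$ can therefore occur in an old term only as the annotation of a redex, and it vanishes when that redex is contracted.

Weak normalization is thus inherited. Strong normalization, which also covers reduction inside annotations, gives control of $N$.

**Borrowed techniques.** Keeping a subterm alive in a vacuous redex goes back to [HHP93, GN91]. Reduction with memory is due to Nederpelt [Ned73] and Klop [Klo80]. We unfold and weigh definitions in the manner of [SP94], and mark terms with their types in the manner of [DHW93]. Other extensions that preserve weak normalization are studied in [RvD14]. The new ingredients are the specification $S^+$ and the encoding above.

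### 1.3 The Imported Results

A *specification* $S=(\mathcal S,\mathcal A,\mathcal R)$ consists of sorts $\mathcal S$, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\mathcal R\subseteq\mathcal S^3$. We assume neither finiteness nor functionality. We write $\Gamma\vdash_S M:A$ for the judgement of the pure type system $\lambda S$.

A term is *legal* if it is the subject or the type of a derivable judgement. We call $S$ *normalizing* if every legal term, in every context, has a $\beta$-normal form.

We use these standard properties of arbitrary pure type systems; see [Bar92] and [OAI26, Section 2].

- Confluence, thinning, substitution, generation and subject reduction hold.
- Subterms of typable terms are typable.
- The type of a term is a sort or has a sort (*correctness of types*).
- A declared type can be replaced by a convertible type that has a sort (*context conversion*).
- A *neutral* term $xN_1\cdots N_k$ has at most one type up to conversion.

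We also use one deep result.

**Theorem 1 (weak normalization implies strong normalization [OAI26]).** *If $S$ is any normalizing specification, then every legal term of $\lambda S$ is strongly $\beta$-normalizing. Reduction is allowed everywhere, including the domains of abstractions and products.*

The source of Theorem 1 is a preprint accompanied by a Lean formalization. We use only its statement, and only in Theorem 5(10).

## 2. The Description of $\lambda\delta S$

We fix a specification $S$. Applications are written in the usual order, and bound variables are kept distinct from free ones.

### 2.1 The Language

**Definition 1 (terms and environments).** With $s\in\mathcal S$, the terms are
$$M,N,A,B,V ::= s\mid x\mid MN\mid \lambda x{:}A.M\mid \Pi x{:}A.B\mid \delta x{=}V.M\mid \langle A\rangle M .$$
In the abbreviation $\delta x{=}V.M$, the variable $x$ is bound in $M$. The term $\langle A\rangle M$ annotates $M$ with the type $A$. A term is *pure* if it uses only the first five constructions.

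An *environment* is a list of declarations $x{:}A$ and abbreviations $x{=}V$ of distinct variables. Each variable may occur free only to the right of its entry. A *context* is an environment made of declarations with pure types.

### 2.2 Reduction and Conversion

**Definition 2 (reduction).** The relation $\to_\Gamma$ applies one of these schemes at any position of a term.

| scheme | redex | reductum | condition |
|---|---|---|---|
| $\beta$ | $(\lambda x{:}A.M)N$ | $M[x:=N]$ | |
| $b$ | $(\lambda x{:}A.M)N$ | $\delta x{=}N.M$ | |
| $\delta$ | $x$ | $V$ | $x$ is bound by $\delta x{=}V$, or $x{=}V$ is in $\Gamma$ |
| $\zeta$ | $\delta x{=}V.M$ | $M$ | $x\notin \mathrm{FV}(M)$ |
| $\tau$ | $\langle A\rangle M$ | $M$ | |
| $\upsilon$ | $(\delta x{=}V.M)N$ | $\delta x{=}V.(MN)$ | |

Conversion $\Leftrightarrow_\Gamma$ is the equivalence relation generated by $\to_\Gamma$.

The last five schemes are those of $\lambda\delta$. We include the ordinary $\beta$ in order to cover the systems of [SP94] and [Bar95] as well.

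### 2.3 Type Assignment

**Definition 3 (type assignment).** The judgement $\Gamma\vdash M:A$ of $\lambda\delta S$ has the following rules. A variable added to an environment is always fresh.

$$\frac{(s_1,s_2)\in\mathcal A}{\vdash s_1:s_2}\,\text{sort}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\,\text{decl}\qquad
\frac{\Gamma\vdash V:A}{\Gamma,x{=}V\vdash x:A}\,\text{def}$$

$$\frac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}\,\text{weak}\qquad
\frac{\Gamma\vdash M:B\quad\Gamma\vdash V:A}{\Gamma,x{=}V\vdash M:B}\,\text{wdef}$$

$$\frac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\Pi x{:}A.B:s_3}\,\text{prod}$$

$$\frac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}\,\text{abst}\qquad
\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B[x:=N]}\,\text{appl}$$

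$$\frac{\Gamma\vdash V:A\quad\Gamma,x{=}V\vdash M:B}{\Gamma\vdash\delta x{=}V.M:C}\,\text{abbr}\qquad
\frac{\Gamma\vdash M:A}{\Gamma\vdash\langle A\rangle M:A}\,\text{cast}$$

$$\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A\Leftrightarrow_\Gamma B}{\Gamma\vdash M:B}\,\text{conv}$$

In (abbr) we may take $C=\delta x{=}V.B$ if $B$ is not a sort, and $C=B$ if $x\notin\mathrm{FV}(B)$.

Rule (abbr) requires no product, so any typable term can be abbreviated anywhere. Besides $\lambda S$, the calculus contains the two earlier extensions.

- Read the typed definition $x{=}V{:}A$ of [SP94] as $x{=}\langle A\rangle V$. Its start and weakening rules follow from (cast), (def) and (wdef). Its formation and introduction rules follow from (abbr) and (conv). Its unfolding is a $\delta$-step followed by a $\tau$-step, and its removal is a $\zeta$-step.
- Read $K(M,N)$ as $\delta x{=}N.M$ with $x$ fresh. Its typing rule follows from (wdef) and (abbr), and its reduction is $\zeta$.

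Both readings send a reduction step to at least one step.

### 2.4 Some Helper Operators

**Definition 4 (K-terms).** *K-terms* are built from the five pure constructions and $K(M,N)$. The *erasure* $|M|$ is the pure term obtained by recursively replacing each $K(P,N)$ with $|P|$.

The reduction $\to_{\beta\kappa}$ is generated by $\beta$ and by $\kappa$: $K(M,N)\to M$. The *memory reduction* $\to_\mu$ is generated by $\kappa$ and
$$(\lambda x{:}A.M)N\to K(M[x:=N],N),\qquad K(M,N)P\to K(MP,N).$$
Both act at every position.

**Definition 5 (unfolding).** The map $\|\cdot\|$ from terms to K-terms commutes with the pure constructions, and
$$\|\delta x{=}V.M\|=K(\|M\|[x:=\|V\|],\|V\|),\qquad \|\langle A\rangle M\|=K(\|M\|,\|A\|).$$
If $x_1{=}V_1,\dots,x_n{=}V_n$ are the abbreviations of $\Gamma$ from left to right, we put
$$M^\Gamma=\|M\|[x_n:=\|V_n\|]\cdots[x_1:=\|V_1\|],\qquad M_\Gamma=|M^\Gamma|.$$
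The context $\Gamma^-$ has an entry $x{:}A_\Gamma$ for each declaration $x{:}A$ of $\Gamma$.

Induction on $M$ gives $\|M[x:=N]\|=\|M\|[x:=\|N\|]$. Hence, for $x$ not in $\Gamma$,
$$(M[x:=V])^\Gamma=M^\Gamma[x:=V^\Gamma]=M^{\Gamma,x=V},\tag{U1}$$
$$(\delta x{=}V.M)^\Gamma=K(M^{\Gamma,x=V},V^\Gamma).\tag{U2}$$
Moreover,
$$y^\Gamma=V^\Gamma\quad\text{if } y{=}V \text{ is in }\Gamma.\tag{U3}$$

### 2.5 The Auxiliary Specifications

**Definition 6 (two extensions).** A sort $s$ is *inhabited* if $\Gamma\vdash_S A:s$ for some $\Gamma$ and $A$.

- $S^\top$ extends $S$ with a new sort $\top$ and the axiom $(s,\top)$ for each inhabited $s$.
- $S^o$ extends $S$ with new sorts $o,o',\infty$, the axiom $(o,o')$, and the rules $(o,s,\infty)$ and $(s,o',\infty)$ for each sort $s$ of $S$.

We put $S^+=(S^\top)^o$ and write $\vdash_+$ for its judgement. We denote by $\Omega$ the context $O{:}o,\ u{:}O$. The variables $O$ and $u$ are reserved and never occur in K-terms.

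The restriction to inhabited sorts matters. An axiom for an empty sort could activate rules that never apply in $\lambda S$.

**Definition 7 (codes).** The relation $M\lhd M'$, read "$M'$ is a code of $M$", holds between K-terms and pure terms of $S^+$. It is the least relation that relates each variable and sort to itself, is compatible with application, $\lambda$ and $\Pi$, and satisfies
$$K(M,N)\lhd\bigl(\lambda v{:}((\lambda w{:}B.O)N').M'\bigr)u,\qquad K(M,s)\lhd(\lambda v{:}O.M')u .$$
Here $M\lhd M'$ and $N\lhd N'$, the pure term $B$ is arbitrary, and $v,w$ are fresh.

Let $\Gamma$ be a context and $A$ a pure term, both using only sorts of $S$ and neither $O$ nor $u$. We write
$$\Gamma\Vdash M:A$$
if $\Omega,\Gamma\vdash_+M':A$ for some code $M'$ of the K-term $M$.

## 3. The Theory of $\lambda\delta S$

From now on $S$ is normalizing.

### 3.1 Results on Reduction

The results of this subsection do not involve types. We use the familiar fact that the union of $\to_{\beta\kappa}$ with the proper subterm relation is well founded on strongly $\beta\kappa$-normalizing terms. We call this relation the *descent order*.

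**Theorem 2 (main properties of unfolding).**

1. *(simulation) Let $M\to_\Gamma N$. If the step is $\delta$, then $M^\Gamma=N^\Gamma$. Otherwise $M^\Gamma\to_\mu^+N^\Gamma$. In both cases $M_\Gamma=_\beta N_\Gamma$.*
2. *(expansion terminates) There is no infinite sequence of $\delta$-steps.*
3. *(memory is harmless) A strongly $\beta\kappa$-normalizing K-term is strongly $\mu$-normalizing.*
4. *(reflection) If $M^\Gamma$ is strongly $\beta\kappa$-normalizing, then $M$ is strongly normalizing for $\to_\Gamma$.*

*Proof.* Clause (1) is proved by induction on the position of the step, for all $\Gamma$. At the root, $\delta$ gives an equality by (U3). By (U1) and (U2), each of $b,\zeta,\tau,\upsilon$ gives one $\mu$-step, and $\beta$ gives two.

For a step inside the body $P$ of $\delta x{=}V.P$, use (U2) and the induction hypothesis for $\Gamma,x{=}V$. For a step inside $V$, the unfolding is $K(P^\Gamma[x:=V^\Gamma],V^\Gamma)$. We perform the simulation in every copy of $V^\Gamma$, and there is at least one. The other positions are immediate. The last assertion holds because a $\mu$-step erases to at most one $\beta$-step.

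For Clause (2), let $\rho$ assign positive integers to variables. Put $w(s,\rho)=1$, $w(x,\rho)=\rho(x)$ and
$$w(\delta x{=}V.M,\rho)=w(V,\rho)+w(M,\rho[x\mapsto w(V,\rho)+1]).$$
Every other construction weighs the sum of its two components, with variables bound by $\lambda$ or $\Pi$ weighing $1$. Choose $\rho$, from left to right, so that $\rho(x)=w(V,\rho)+1$ for each $x{=}V$ in $\Gamma$. Since $w$ is monotone in $\rho$, a $\delta$-step at any position lowers the weight.

For Clause (3), write SN for strong $\mu$-normalization and $\nu$ for the length of a longest $\mu$-reduction. We first show:

$(\dagger)$ If $QP_1\cdots P_n$ and $N$ are SN, then so is $K(Q,N)P_1\cdots P_n$.

Use lexicographic induction on $(\nu(QP_1\cdots P_n)+\nu(N),\,n)$. A step inside $Q$, $N$ or some $P_i$ lowers the first component. Moving $P_1$ inside $K$ preserves the first component and lowers the second. The remaining step yields $QP_1\cdots P_n$.

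Now argue by induction on the descent order. Write the term as $HP_1\cdots P_n$, where $H$ is not an application. Its proper subterms and its $\beta\kappa$-reducts are SN by the induction hypothesis.

- If $H=K(Q,N)$, apply $(\dagger)$.
- If $H=\lambda x{:}A.Q$ and $n\ge1$, an infinite reduction must contract the head redex. It then reaches a term $K(Q'[x:=P_1'],P_1')P_2'\cdots P_n'$, where primes denote $\mu$-reducts. The term $Q'[x:=P_1']P_2'\cdots P_n'$ is a $\mu$-reduct of the $\beta$-reduct $Q[x:=P_1]P_2\cdots P_n$, so it is SN. This contradicts $(\dagger)$.
- Otherwise all steps take place inside the components of $H$ or inside the $P_i$.

Clause (4) follows from the others. An infinite reduction has infinitely many steps other than $\delta$ by Clause (2). It therefore yields an infinite $\mu$-reduction by Clause (1), against Clause (3). ∎

### 3.2 Results on the Auxiliary Specifications

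**Theorem 3 (main properties of $S^\top$).**

1. *(no old sort becomes inhabited) If $\Gamma\vdash_{S^\top}M:s$ and $s\in\mathcal S$, then $s$ is inhabited in $\lambda S$.*
2. *(normalization) $S^\top$ is normalizing.*

*Proof.* Call an inhabited sort $s$ *maximal* if $\mathcal A$ contains no pair $(s,s')$. Fix a derivation in $S^\top$. For each maximal $s$ occurring in it, choose a normal term $A_s$ of type $s$ in $\lambda S$. By renaming and thinning, these finitely many terms are typed in one context $\Theta$ of fresh variables.

Given a context $\Gamma$ of the derivation, let $\theta$ replace with $A_s$ each variable declared as $x{:}s$ with $s$ maximal. Let $\Gamma'$ result from deleting these declarations and applying $\theta$ to the others.

We claim that for each judgement $\Gamma\vdash_{S^\top}M:A$ of the derivation, the context $\Theta,\Gamma'$ is valid in $\lambda S$, and

- (a) $A=\top$ and $M$ is an inhabited sort, or
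- (b) $\Theta,\Gamma'\vdash_S M\theta:A\theta$.

We use induction on the derivation. The axioms are immediate.

*Declaration and weakening.* Let $x{:}B$ be the new entry. If $B$ is a maximal sort $s$, the entry is deleted, and $x\theta=A_s$ has type $s$ by thinning. Otherwise $B\theta$ has a sort in $\lambda S$: this comes from an axiom in case (a), and directly in case (b). The same rule then applies in $\lambda S$, unless we are weakening a judgement of form (a), which keeps that form.

*Product.* Both premises have types in $\mathcal S$, so they satisfy (b). In particular the domain is not a maximal sort, and its declaration is kept. We apply the same rule.

*Abstraction.* The premise that types the product satisfies (b). By generation in $\lambda S$, its domain is not maximal and its codomain is not $\top$. So the other premise satisfies (b), and we apply the same rule.

*Application.* The function has a product type, so its premise satisfies (b). Hence the domain is not $\top$, and the premise for the argument satisfies (b) too.

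*Conversion from $A$ to $B$.* By the induction hypothesis for $B$, the sort $\top$ does not occur in $B$. By confluence $A\ne\top$, so $M\theta:A\theta$ holds in $\lambda S$. If the premise for $B$ satisfies (b), we convert. Otherwise $B$ is a sort and $A\theta$ reduces to it. By correctness of types, either $A\theta=B$ or $A\theta$ has a sort. In the latter case $B$ has a sort by subject reduction, and we convert.

This proves the claim, and with it Clause (1).

For Clause (2) it suffices, by correctness of types, to normalize typable terms. In case (a), $M$ is normal. In case (b), $M\theta$ has a normal form. The variables replaced by $\theta$ have sorts as types, so they never occur in function position in $M$ or its reducts. Since the $A_s$ are normal, every reduction of $M\theta$ is the image under $\theta$ of a reduction of $M$. A term with a normal image is normal, so $M$ has a normal form. ∎

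The next definition shows how little the new sorts of $S^o$ can interact with the old ones.

**Definition 8 (classes).** With $s\in\mathcal S$, we define these classes of pure terms of $S^o$:
$$\begin{aligned}
\mathbf E&::=s\mid x\mid \mathbf E\,\mathbf E\mid\lambda x{:}\mathbf E.\mathbf E\mid\Pi x{:}\mathbf E.\mathbf E\mid \mathbf G\,\mathbf V\\
\mathbf V&::=v\\
\mathbf T&::=t\mid \mathbf F\,\mathbf E\\
\mathbf G&::=g\mid\lambda v{:}\mathbf T.\mathbf E\qquad\qquad \mathbf G'::=\Pi v{:}\mathbf T.\mathbf E\\
\mathbf F&::=f\mid\lambda x{:}\mathbf E.\mathbf T\qquad\qquad \mathbf F'::=\Pi x{:}\mathbf E.o
\end{aligned}$$
Each of $o,o',\infty$ is a class by itself. The letters $x,v,t,g,f$ denote variables whose declared type, in the context or at the binder, is in the class $\mathbf E,\mathbf T,o,\mathbf G',\mathbf F'$ respectively.

The *projection* $(\cdot)^\flat$ maps $\mathbf E$, $\mathbf G$ and $\mathbf G'$ to pure terms of $S$. It commutes with the first five productions of $\mathbf E$, and
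$$(Gv)^\flat=G^\flat,\qquad g^\flat=g,\qquad(\lambda v{:}T.M)^\flat=M^\flat,\qquad(\Pi v{:}T.B)^\flat=B^\flat .$$
The context $\Gamma^\flat$ keeps the declarations of the variables $x$ and $g$, with projected types.

By induction on terms, the classes are pairwise disjoint. They are closed under substitution of a term for a variable of the same class.

A root redex has one of the forms $(\lambda x{:}\mathbf E.\mathbf E)\mathbf E$, $(\lambda v{:}\mathbf T.\mathbf E)\mathbf V$ or $(\lambda x{:}\mathbf E.\mathbf T)\mathbf E$. So the classes are also closed under reduction. By confluence, convertible terms cannot lie in different classes.

**Theorem 4 (main properties of $S^o$).**

1. *(classification) Every judgement derivable in $S^o$ has one of the forms*
$$\mathbf E:\mathbf E,\quad \mathbf V:\mathbf T,\quad \mathbf T:o,\quad \mathbf G:\mathbf G',\quad \mathbf F:\mathbf F',\quad o:o',\quad \mathbf G':\infty,\quad \mathbf F':\infty,$$
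*and every declaration in its context has one of the first five forms.*
2. *(projection) Let $\Gamma\vdash_{S^o}M:A$. For the forms $\mathbf E:\mathbf E$ and $\mathbf G:\mathbf G'$ we have $\Gamma^\flat\vdash_SM^\flat:A^\flat$. For the form $\mathbf G':\infty$, the term $M^\flat$ has a sort in $\Gamma^\flat$.*
3. *(normalization) $S^o$ is normalizing.*

*Proof.* Clause (1) is proved by induction on the derivation.

- An axiom has the form $\mathbf E:\mathbf E$ or $o:o'$.
- A term that has a sort lies in $\mathbf E,\mathbf T,o,\mathbf G'$ or $\mathbf F'$. This settles declaration and weakening.
- A rule of $\mathcal R$ forms a product in $\mathbf E$. The rule $(o,s,\infty)$ forms one in $\mathbf G'$, and $(s,o',\infty)$ forms one in $\mathbf F'$.
- If the type of an abstraction is in $\mathbf E$, $\mathbf G'$ or $\mathbf F'$, then its body is in $\mathbf E$, $\mathbf E$ or $\mathbf T$ respectively. So the abstraction is in $\mathbf E$, $\mathbf G$ or $\mathbf F$.
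- If the type of an applied function is in $\mathbf E$, $\mathbf G'$ or $\mathbf F'$, then the argument is in $\mathbf E$, $\mathbf V$ or $\mathbf E$ respectively. So the conclusion has the form $\mathbf E:\mathbf E$, $\mathbf E:\mathbf E$ or $\mathbf T:o$.
- Conversion does not change the class of the type.

For Clause (2), note that
$$(M[x:=N])^\flat=M^\flat[x:=N^\flat],\qquad (M[v:=v'])^\flat=M^\flat .$$
Hence a $\beta$-step projects to at most one $\beta$-step. By confluence, the projection preserves conversion.

Now use induction on the derivation. Since $(\Gamma,v{:}T)^\flat=\Gamma^\flat$, in each of the following cases the required judgement is the projection of a premise:

- formation of a product in $\mathbf G'$;
- an abstraction in $\mathbf G$;
- an application $Gv$;
- weakening by a declaration that $\flat$ drops.

In every other relevant case the same rule applies in $\lambda S$.

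For Clause (3), call a term of $\mathbf E$ *plain* if it is generated without the production $\lambda v{:}\mathbf T.\mathbf E$. A plain term has no subterm in $\mathbf T$.

Every term of $\mathbf E$ reduces to a plain one. This follows by structural induction. The only interesting case is $(\lambda v{:}T.M)v'$. Here we reduce $M$ to a plain $M_0$ and contract the outer redex, which gives the plain term $M_0[v:=v']$. The annotation $T$ is discarded without being reduced.

Now let $M$ be plain and typable. Its variables $g$ and $v$ are free and occur only in subterms $gv$, which $\flat$ replaces with $g$. Thus the redexes of $M$ and $M^\flat$ correspond, contraction commutes with $\flat$, and reducts stay plain. By Clause (2), $M^\flat$ has a normal form. So $M$ has one, and by subject reduction so does every typable term of $\mathbf E$.

On $\mathbf T$, put $d(t)=d(fN)=0$ and $d((\lambda x{:}A.T)N)=d(T)+1$. Substitution for $x$ preserves $d$, so contracting the root redex lowers it. A typable term of $\mathbf T$ therefore reduces to $t$ or to $fN$, where $N$ is a typable term of $\mathbf E$. Hence it has a normal form.

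Every other legal term is a variable, a sort, or a binder whose two components are typable terms of $\mathbf E$, $\mathbf T$ or $o$. These have normal forms too. ∎

Applying Theorem 4 with $S^\top$ in place of $S$, we conclude that **$S^+$ is normalizing**.

### 3.3 Results on Codes

Three properties follow by induction on the definition of $M\lhd M'$.

- (C1) $M'\to_\beta^*|M|$.
- (C2) If $N\lhd N'$, then $M[x:=N]\lhd M'[x:=N']$.
- (C3) If $M\to_{\beta\kappa}N$, then $M'\to_\beta^+N'$ for some code $N'$ of $N$.

In (C3), a root $\beta$-step uses (C2), and a root $\kappa$-step contracts the outer redex of the code. A step in the second component of $K$ is performed inside the annotation of $v$.

**Theorem 5 (main properties of $\Vdash$).** *All displayed sorts belong to $\mathcal S$.*

1. *(sort) If $(s_1,s_2)\in\mathcal A$, then $\Vdash s_1:s_2$.*
2. *(declaration) Let $\Gamma\Vdash A:s$. Then $\Gamma,x{:}|A|\Vdash x:|A|$, and $\Gamma\Vdash M:B$ implies $\Gamma,x{:}|A|\Vdash M:B$.*
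3. *(conversion) If $\Gamma\Vdash M:A$, $\Gamma\Vdash B:s$ and $A=_\beta|B|$, then $\Gamma\Vdash M:|B|$.*
4. *(product) $\Gamma\Vdash\Pi x{:}A.B:s_3$ holds if and only if $\Gamma\Vdash A:s_1$ and $\Gamma,x{:}|A|\Vdash B:s_2$ for some $(s_1,s_2,s_3)\in\mathcal R$.*
5. *(abstraction) If $\Gamma\Vdash\Pi x{:}A.B:s$ and $\Gamma,x{:}|A|\Vdash M:|B|$, then $\Gamma\Vdash\lambda x{:}A.M:\Pi x{:}|A|.|B|$.*
6. *(application) If $\Gamma\Vdash M:\Pi x{:}A.B$ and $\Gamma\Vdash N:A$, then $\Gamma\Vdash MN:B[x:=|N|]$.*
7. *(instantiation) If $\Gamma\Vdash\Pi x{:}A.B:s$ and $\Gamma\Vdash N:|A|$, then $\Gamma\Vdash B[x:=N]:s'$ for some $s'$.*
8. *(introduction of $K$) Let $\Gamma\Vdash M:A$. If $N$ is a sort or $\Gamma\Vdash N:B$, then $\Gamma\Vdash K(M,N):A$.*
9. *(removal of $K$) If $\Gamma\Vdash K(M,N):A$, then $\Gamma\Vdash M:A$.*
10. *(normalization) If $\Gamma\Vdash M:A$, then $M$ is strongly $\beta\kappa$-normalizing.*

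*Proof.* We work in $S^+$, and primes denote the given codes. By (C1) and subject reduction, if $A'$ has a sort then $|A|$ has the same sort. So we may convert between $A'$ and $|A|$, both as assigned types and in declarations.

With this remark, Clauses (1), (2), (3), (5) and the "if" part of Clause (4) are the corresponding typing rules of $S^+$. The "only if" part of Clause (4) is generation. The rule it provides lies in $\mathcal R$, because all new rules end in $\infty$.

In Clause (6), $M'N'$ has type $B[x:=N']$. This type has a sort by correctness of types, generation and substitution. It reduces to $B[x:=|N|]$, so we can convert. Clause (7) follows from Clause (4), substitution and (C2).

For Clause (8) we first show that $A$ has a sort in $\mathcal S\cup\{\top\}$. The context $\Gamma$ and the term $A$ use only sorts of $S$ and no variables of $\Omega$, so $A$ lies in the class $\mathbf E$. By correctness of types there are two cases.

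- $A$ has a sort. By Theorem 4(1), this is a sort of $S^\top$.
- $A$ is a sort of $S$. By Theorems 4(2) and 3(1) it is inhabited in $\lambda S$, so it has type $\top$.

Let $a$ be the sort so obtained. If $\Gamma\Vdash N:B$, obtain a sort $b$ for $B$ in the same way.

The rule $(b,o',\infty)$ gives $\lambda w{:}B.O:\Pi w{:}B.o$. Hence $T=(\lambda w{:}B.O)N'$ has type $o$. If $N$ is a sort, take $T=O$ instead. In both cases $T=_\beta O$, so $u:T$.

The rule $(o,a,\infty)$ gives $\lambda v{:}T.M':\Pi v{:}T.A$. Thus the code $(\lambda v{:}T.M')u$ has type $A$.

Clause (9) follows from (C3) and subject reduction.

For Clause (10), Theorem 1 applies to the normalizing specification $S^+$. So $M'$ is strongly $\beta$-normalizing, and we conclude by (C3). ∎

### 3.4 Results on the Type Assignment

**Theorem 6 (strong normalization).** *Let $S$ be any normalizing specification, and let $\Gamma\vdash M:A$ in $\lambda\delta S$.*

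1. *(typed terms have typed codes) $\Gamma^-\Vdash M^\Gamma:A_\Gamma$. Moreover, $A$ is a sort or $\Gamma^-\Vdash A^\Gamma:s$ for some $s$.*
2. *(legal terms are strongly normalizing) Neither $M$ nor $A$ starts an infinite $\to_\Gamma$-reduction.*

*Proof.* Clause (1) is proved by induction on the derivation.

*Rules (sort), (decl), (weak), (prod), (abst).* Use Theorem 5(1), (2), (4) and (5). In (abst), the assertion about the type comes from the second premise.

*Rules (def), (wdef).* We have $(\Gamma,x{=}V)^-=\Gamma^-$ and $x^{\Gamma,x=V}=V^\Gamma$. Terms without $x$ unfold as they do in $\Gamma$. So both assertions are those of a premise.

*Rule (appl).* The first assertion is Theorem 5(6). The type $\Pi x{:}A.B$ of the function is not a sort, so $\Gamma^-\Vdash\Pi x{:}A^\Gamma.B^\Gamma:s$ by the induction hypothesis. Theorem 5(7) and (U1) give the second assertion.

*Rule (abbr).* Put $\Delta=\Gamma,x{=}V$. The induction hypothesis gives $\Gamma^-\Vdash V^\Gamma:A_\Gamma$ and $\Gamma^-\Vdash M^\Delta:B_\Delta$. By Theorem 5(8) and (U2),
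$$\Gamma^-\Vdash(\delta x{=}V.M)^\Gamma:B_\Delta .$$
For both choices of $C$ we have $B_\Delta=C_\Gamma$.

If $C=B$, the second assertion is that of the premise. If $C=\delta x{=}V.B$, then $B$ is not a sort, so $\Gamma^-\Vdash B^\Delta:s$. Theorem 5(8) then applies to $C^\Gamma=K(B^\Delta,V^\Gamma)$.

*Rule (cast).* Apply Theorem 5(8) to the two assertions for the premise.

*Rule (conv).* Theorem 2(1) gives $A_\Gamma=_\beta B_\Gamma$, so Theorem 5(3) applies. The second assertion comes from the second premise.

Clause (2) follows from Clause (1), Theorem 5(10) and Theorem 2(4). ∎

Since $\lambda S$ is a subsystem of $\lambda\delta S$, the hypothesis on $S$ is also necessary. By the readings in Section 2.3, Theorem 6 shows that both the definitions of Severi and Poll and the K-rules of Barthe preserve strong normalization in every pure type system.

## 4. The Extension of Reduction with Type Steps

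In this section we return to pure terms and use the second component of $K$ to store types.

**Definition 9 (big-tree steps).** The relation $\succ$ on pairs of a context and a pure term has three clauses.

- (reduct) $(\Gamma,M)\succ(\Gamma,N)$ if $M\to_\beta N$.
- (subterm) $(\Gamma,M)\succ(\Delta,N)$ if $N$ is an immediate subterm of $M$. Here $\Delta=\Gamma,x{:}A$ if $N$ is the body under a binder $x{:}A$, and $\Delta=\Gamma$ otherwise.
- (type) $(\Gamma,M)\succ(\Gamma,A)$ if $\Gamma\vdash_SM:A$, the term $M$ is not a sort, and $A$ is normal.

Both restrictions on type steps are needed. The axioms may form an infinite chain, as in $\lambda\delta$. Also, a suitable expansion of the type of $M$ may contain $M$ itself.

**Definition 10 (marked terms).** The K-terms *marked in* a context $\Gamma$ are generated as follows.

- Every sort is marked.
- $\lambda x{:}A.M$ and $\Pi x{:}A.M$ are marked if $A$ is marked in $\Gamma$ and $M$ is marked in $\Gamma,x{:}|A|$.
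- $K(P,T)$ is marked if $T$ is marked, $\Gamma\vdash_S|P|:|T|$, and $P$ is a variable, an application of two marked terms, or a marked term.

Marking is preserved by thinning and context conversion, because its typing conditions are. If the erasure of a marked term is an abstraction or a product, then removing its outer occurrences of $K$ leaves a marked abstraction or product.

**Theorem 7 (main properties of marked terms).**

1. *(substitution) If $M$ is marked in $\Gamma,x{:}A,\Delta$, if $N$ is marked in $\Gamma$, and if $\Gamma\vdash_S|N|:A$, then $M[x:=N]$ is marked in $\Gamma,\Delta[x:=|N|]$.*
2. *(lifting) If $M$ is marked in $\Gamma$ and $|M|\to_\beta Q$, then $M\to_{\beta\kappa}^+M_1$ for some $M_1$ marked in $\Gamma$ with $|M_1|=Q$.*
3. *(existence) If $\Gamma\vdash_SM:A$, there are terms $M^*,A^*$ marked in $\Gamma$, with erasures $M,A$, such that $\Gamma\Vdash M^*:A$. Moreover, $A^*$ is a sort or $\Gamma\Vdash A^*:s$ for some $s$.*

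*Proof.* Clause (1) is proved by induction on $M$, applying the substitution lemma of $\lambda S$ to each typing condition. A subterm $K(x,T)$ becomes $K(N,T[x:=N])$, in which $N$ is marked by thinning.

Clause (2) is proved by induction on $M$. Suppose that the step contracts $|P||N|$ in $M=K(PN,T)$. By $\kappa$-steps, $P$ reduces to a marked term $\lambda x{:}A.P_0$. Since $|P||N|$ is typable, generation and conversion give $\Gamma\vdash_S|N|:|A|$. So $M$ reduces to $K(P_0[x:=N],T)$, which is marked by Clause (1) and subject reduction.

The other cases follow from the induction hypothesis and subject reduction. For a step in the domain of a binder we also use context conversion.

Clause (3) is proved by induction on the derivation, with Theorem 5 providing the judgements $\Vdash$.

- For an axiom, take the two sorts.
- For weakening, keep the same terms.
- For a declared variable $x{:}A$, take $K(x,A^*)$, with $A^*$ from the premise.
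- For a product, take $\Pi x{:}A^*.B^*$.
- For conversion, keep $M^*$ and take the marking of the new type from the second premise.
- For an abstraction, the second premise gives a marking of its type. Remove the outer occurrences of $K$ by Theorem 5(9), obtaining $\Pi x{:}A^*.B^*$. Take $\lambda x{:}A^*.M^*$.
- For an application $MN$, obtain $\Pi x{:}A^*.B^*$ in the same way from the marked type of $M$. Mark the resulting type by $T=B^*[x:=N^*]$, using Clause (1) and Theorem 5(7). Take $K(M^*N^*,T)$. ∎

**Theorem 8 (big trees are well founded).** *If $S$ is normalizing and $\Gamma\vdash_SM:A$, then no infinite $\succ$-chain starts from $(\Gamma,M)$.*

*Proof.* Call a pair *terminating* if no infinite chain starts from it. A sort has no successors, so it is terminating.

By Theorems 7(3) and 5(10), it suffices to show that $(\Gamma,|N|)$ is terminating whenever $N$ is marked in $\Gamma$ and strongly $\beta\kappa$-normalizing. We use induction on $N$ in the descent order, and show that every successor is terminating.

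For a reduct step, use Theorem 7(2). For a subterm step, note that each immediate subterm of $|N|$ is the erasure of a proper subterm of $N$, marked in the appropriate context.

Consider a type step leading to $C$. Write the normal form of $|N|$ as
$$\lambda x_1{:}A_1\cdots\lambda x_n{:}A_n.P,$$
where $P$ is a sort, a product or a neutral term. By Theorem 7(2), it is the erasure of a marked reduct $N_1$ of $N$. Put $\Gamma_i=\Gamma,x_1{:}A_1,\dots,x_i{:}A_i$. Subject reduction, generation and confluence give
$$C=\Pi x_1{:}A_1\cdots\Pi x_n{:}A_n.B,$$
where $B$ is the normal form of a type of $P$ in $\Gamma_n$.

Each $A_i$ is the erasure of a proper marked subterm of $N_1$. Hence $(\Gamma_{i-1},A_i)$ is terminating by the induction hypothesis.

The pair $(\Gamma_n,B)$ is terminating as well. If $P$ is a sort or a product, then $B$ is a sort. If $P$ is neutral, then $N_1$ has a subterm $K(P_0,T)$, marked in $\Gamma_n$, with $|P_0|=P$. By uniqueness of types for neutral terms, $|T|$ reduces to $B$. By Theorem 7(2), $B$ is the erasure of a marked reduct of $T$, and the induction hypothesis applies to this reduct.

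Finally, the successors of a normal product are its two components and sorts. Working from $B$ outwards, we conclude that $(\Gamma,C)$ is terminating. ∎

## 5. Conclusions and Future Work

Weak normalization of a pure type system is enough for strong normalization in the presence of unrestricted abbreviations, type annotations and all the reduction schemes of $\lambda\delta$. It also justifies simultaneous induction on reducts, subterms and normal types. The normalizing completion required in [SP94] is no longer needed.

### 5.1 Open Issues

The calculus $\lambda\delta S$ types abstractions by products, so it does not include the $\lambda$-typing of $\lambda\delta$. Adding unrestricted $\lambda$-typed abstraction over an arbitrary $S$ would allow declared constants with arbitrary parameters. Theorem 4 does not cover these, since it relies on new functions into old sorts having only variables as arguments.

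Our proof also depends on Theorem 1 even when $\lambda S$ is already known to be strongly normalizing, because that theorem is applied to $S^+$. We do not know a direct proof that strong normalization passes from $S$ to $S^+$.
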